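\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of birationality]{A short proof of birationality for moduli spaces of twisted $\U(p,q)$-Higgs bundles}
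\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gothen and Nozad used the Hitchin--Kobayashi correspondence to show that, in a certain range of the stability parameter, wall crossing preserves the birational type of the moduli space of twisted $\U(p,q)$-Higgs bundles. We give a short algebraic proof. It rests on an identity expressing the Euler characteristic of the $\Hom$-complex through the defect in the Milnor--Wood inequality. The proof also covers the semistable moduli spaces, without co-primality conditions.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of decorated vector bundles on a compact Riemann surface $X$ usually depend on a stability parameter, and much can be learned by letting it vary. This method was applied to pairs by Thaddeus \cite{T}, to triples by Bradlow--Garc\'{\i}a-Prada--Gothen \cite{BGG2}, and to chains by \'Alvarez-C\'onsul--Garc\'{\i}a-Prada--Schmitt \cite{AGS}, Heinloth \cite{H} and Bradlow--Garc\'{\i}a-Prada--Gothen--Heinloth \cite{BGGH}. Gothen--Nozad \cite{GN} extended it to a quiver with an oriented cycle. The purpose of this paper is to give a simpler proof of their main theorem.

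Let $g$ be the genus of $X$, let $K$ be its canonical bundle, and fix a line bundle $L$ of degree $\ell$. An $L$-twisted $\U(p,q)$-Higgs bundle $E=(V,W,\beta,\gamma)$ consists of vector bundles $V$ and $W$ of ranks $p$ and $q$ and of maps $\beta\colon W\to V\otimes L$ and $\gamma\colon V\to W\otimes L$. Its type is $t=(p,q,a,b)$, where $a=\deg V$ and $b=\deg W$. For each real $\alpha$ there are moduli spaces $\M^s_\alpha(t)\subset\M_\alpha(t)$ of $\alpha$-stable and $\alpha$-semistable objects. They are empty outside an interval $[\alpha_m,\alpha_M]$, whose endpoints are infinite if $p=q$, and they change only at certain critical values $\alpha_c$. We write $\alpha_c^\pm=\alpha_c\pm\epsilon$ for small $\epsilon>0$. The following is proved in Section~\ref{sec:birational}.

\begin{thma}
Assume that $g\geq1$ and $\ell\geq 2g-2$. Let $\alpha_c$ be a critical value for the type $t=(p,q,a,b)$, other than an endpoint $\alpha_m$ or $\alpha_M$, and suppose that we are in one of these two cases:
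\begin{itemize}
\item[$(1)$] $q\leq p$, $\ a/p-b/q>-\ell\ $ and $\ 0\leq\alpha_c^\pm<\frac{2pq}{pq-q^2+p+q}(b/q-a/p-\ell)+\ell$;
\item[$(2)$] $p\leq q$, $\ a/p-b/q<\ell\ $ and $\ \frac{2pq}{pq-p^2+p+q}(b/q-a/p+\ell)-\ell<\alpha_c^\pm\leq0$.
\end{itemize}
Then $\M^s_{\alpha_c}(t)$ is a dense open subset of each of $\M^s_{\alpha_c^-}(t)$, $\M^s_{\alpha_c^+}(t)$, $\M_{\alpha_c^-}(t)$ and $\M_{\alpha_c^+}(t)$. In particular, these four spaces are birationally equivalent.
\end{thma}

This is \cite[Theorem~A and Theorem~5.3]{GN}, without the co-primality conditions required there for the spaces $\M_{\alpha_c^\pm}(t)$. We have made explicit three hypotheses which are not printed in those statements. The proof in \cite{GN} assumes $\ell\geq2g-2$ (see Sections 3.5 and 4.2 there). It also needs $g\geq2$, to pass from $\chi\leq1-g$ to $\chi<0$. Finally, at an endpoint one of the two moduli spaces is empty. None of our three hypotheses can be omitted: Section~\ref{sec:examples} gives a counterexample for each.

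As in \cite{GN}, an irreducibility result follows from the work of Bradlow--Garc\'{\i}a-Prada--Gothen \cite{BGG1} on the case $\alpha=0$.

\begin{thmb}
Take $L=K$, and let $t$ be a type with $\gcd(p+q,a+b)=1$ whose Toledo invariant $\tau=2(qa-pb)/(p+q)$ satisfies $|\tau|\leq\min\{p,q\}(2g-2)$. If $(1)$ or $(2)$ holds with $\alpha$ in place of $\alpha_c^\pm$, then $\M_\alpha(t)$ is irreducible.
\end{thmb}

The main difficulty in Theorem~A is to show that a certain Euler characteristic $\chi$ is negative. In \cite{GN}, which contains the only earlier proof we know of, this is done by solving the vortex equations on an auxiliary quiver bundle with three vertices. The Hitchin--Kobayashi correspondence then shows that this bundle is polystable, which gives slope estimates for a kernel and a cokernel. The resulting bound enters a dimension count over Jordan--H\"older filtrations. The corresponding bounds for triples and chains \cite{BGG2,AGS}, including the simplified treatment by Gothen--Nozad \cite{GN2}, also rest on gauge theory.

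We use instead the \emph{defect} $e$, the amount by which the Milnor--Wood inequality fails to be an equality. It is additive in exact sequences, and the upper bound in (1) says exactly that $e<\ell-\alpha$. When the Riemann--Roch formula is written in terms of $e$, the sign of $\chi$ can be read off (see \eqref{eq:chi}). A tangent space argument with a single subobject then replaces the dimension count.

The other ingredients are known. Lemma~\ref{lem:MW} is the Milnor--Wood inequality of \cite[Lemma~3.24]{BGG1} and \cite[Proposition~3.3]{GN}. The Serre duality argument in Lemma~\ref{lem:H2} follows \cite[Section~3.5]{GN}, except for its last step, where the defect disposes of the borderline case $\ell=2g-2$. The tangent space argument is classical; compare Dr\'ezet--Le~Potier \cite{DL} for sheaves and Schofield \cite{Scho} for quiver representations. We prove all of these in the form needed, and use no result from \cite{GN}.

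Section~\ref{sec:basic} fixes notation and states the general facts on moduli and deformations that we quote. Section~\ref{sec:stability} introduces the defect and draws its consequences. In Section~\ref{sec:deform} we deform semistable objects to stable ones, and Section~\ref{sec:birational} contains the proofs of the two theorems, followed by the examples.

\section{Definitions and standard facts}\label{sec:basic}

\subsection{Stability}
Quadruples $(V,W,\beta,\gamma)$ in which $V$ and $W$ are coherent sheaves form an abelian category. Subobjects and quotients are taken in this category, and we specify them by their two sheaves. An object is called a \emph{Higgs bundle} if both sheaves are locally free; either may be zero. The \emph{$\alpha$-slope} of a non-zero Higgs bundle $E$ of type $t=(p,q,a,b)$ is
\[
\mu_\alpha(E)=\mu_\alpha(t)=\frac{a+b+\alpha p}{p+q}.
\]
We call $E$ \emph{$\alpha$-semistable} if $\mu_\alpha(F)\leq\mu_\alpha(E)$ for all subobjects $F\neq0,E$, and \emph{$\alpha$-stable} if these inequalities are strict.

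\subsection{Critical values and moduli spaces}
Fix $t$ with $p,q\geq1$. A number $\alpha$ is \emph{critical} if $\mu_\alpha(t')=\mu_\alpha(t)$ for some integral $t'=(p',q',a',b')$ with $0\leq p'\leq p$, $0\leq q'\leq q$ and $p'q\neq pq'$. In that case $\alpha(p'q-pq')$ is an integer, so the critical values form a discrete set.

Say that $\alpha'$ is \emph{near} $\alpha$ if the closed interval between them contains no critical value, except possibly $\alpha$. Thus $\alpha_c^\pm$ is near $\alpha_c$. For $F\subset E$, the affine function $\alpha\mapsto\mu_\alpha(F)-\mu_\alpha(E)$ is either constant or vanishes only at a critical value. Hence, for Higgs bundles of type $t$ and $\alpha'$ near $\alpha$,
\begin{equation}\label{eq:near}
\alpha\text{-stable}\ \Rightarrow\ \alpha'\text{-stable}\ \Rightarrow\ \alpha'\text{-semistable}\ \Rightarrow\ \alpha\text{-semistable}.
\end{equation}

Stability and semistability are Zariski open conditions in families. By Schmitt \cite[Theorem~2.5.6.13]{Schm}, the $\alpha$-semistable Higgs bundles of type $t$, up to $S$-equivalence, have a quasi-projective coarse moduli space $\M_\alpha(t)$. The isomorphism classes of $\alpha$-stable ones form an open subset $\M^s_\alpha(t)$. Two such spaces, possibly reducible or empty, are \emph{birationally equivalent} if they have isomorphic dense open subsets.

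\subsection{Deformation theory}\label{sec:deformation}
The \emph{$\Hom$-complex} \cite{GK} of two Higgs bundles $E'$ and $E$ is the complex $\cH^0\to\cH^1$ given by
\begin{align*}
\Hom(V',V)\oplus\Hom(W',W)&\longrightarrow\Hom(W',V\otimes L)\oplus\Hom(V',W\otimes L),\\
(f_1,f_2)&\longmapsto(f_1\beta'-\beta f_2,\ f_2\gamma'-\gamma f_1).
\end{align*}
Write $\HH^i(E',E)$ for its hypercohomology and $\chi(E',E)=\chi(\cH^0)-\chi(\cH^1)$ for its Euler characteristic. A short exact sequence of Higgs bundles in either variable gives a long exact sequence in hypercohomology.

First order deformations of $E$ are classified by $\HH^1(E,E)$, and obstructions lie in $\HH^2(E,E)$ (see Biswas--Ramanan \cite{BR}). Higgs bundles of a given type form an algebraic stack, affine and of finite type over a product of two stacks of vector bundles. Taking a smooth chart of this stack gives the following standard fact. \emph{If $\HH^2(E,E)=0$, then $E$ belongs to a family $(E_s)_{s\in S}$ over a smooth irreducible variety $S$, such that the Kodaira--Spencer map $T_sS\to\HH^1(E_s,E_s)$ is surjective for every $s\in S$.} We call such a family \emph{complete}.

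\section{Consequences of stability}\label{sec:stability}

In this section and the next we fix $t=(p,q,a,b)$ and $\alpha$ as in case (1), that is,
\begin{equation}\label{eq:range}
p\geq q\geq1,\qquad\delta:=\frac ap-\frac bq+\ell>0,\qquad0\leq\alpha<\alpha_0:=\ell-\frac{2pq\,\delta}{q(p-q)+p+q}.
\end{equation}
In particular $0\leq\alpha<\ell$. The lower endpoint of the parameter range is here
\[
\alpha_m=\ell-\frac{2p\,\delta}{p-q}\quad\text{if }p>q,\qquad\alpha_m=-\infty\quad\text{if }p=q.
\]

\subsection{The defect in the Milnor--Wood inequality}\label{sec:defect}
Put $\mu=\mu_\alpha(t)$. For any object $F$, of type $(p',q',a',b')$, define
\begin{align*}
\theta(F)&=a'+b'-(\mu-\alpha)p'-\mu q',\\
e(F)&=a'-b'+q'\ell-(\mu-\alpha)(p'-q').
\end{align*}
We call $e(F)$ the \emph{defect} of $F$. Since $\mu$ is fixed, both functions are additive in short exact sequences.

A non-zero Higgs bundle $F$ is $\alpha$-semistable of slope $\mu$ if and only if $\theta(F)=0$ and $\theta\leq0$ on its subobjects, or equivalently $\theta\geq0$ on its quotients. In that case a subobject $F'\neq0,F$ with $\theta(F')=0$ is saturated, since otherwise its saturation would have $\theta>0$. So $F'$ and $F/F'$ are again $\alpha$-semistable Higgs bundles of slope $\mu$.

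For the type $t$ itself, substituting the value of $\mu$ gives
\begin{equation}\label{eq:et}
\begin{aligned}
(p+q)\,e(t)&=2(qa-pb)+q(p+q)\ell+q(p-q)\alpha\\
&=2pq\,\delta-q(p-q)(\ell-\alpha).
\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{eq:meaning}
e(t)<\ell-\alpha,\qquad\text{and}\qquad e(t)\text{ has the sign of }\alpha-\alpha_m.
\end{equation}
Indeed, the first inequality is just a rewriting of $\alpha<\alpha_0$.

\begin{lemma}\label{lem:MW}
If $F=(V',W',\beta',\gamma')$ is $\alpha$-semistable of slope $\mu$, then
\[
e(F)\geq(\ell-\alpha)\rk(\ker\beta')\geq0.
\]
\end{lemma}

\begin{proof}
Let $N=\ker\beta'$ have rank $n$, and consider the exact sequence
\[
0\to N\otimes L^{-1}\to W'\otimes L^{-1}\xrightarrow{\ \beta'\ }V'\to C\to0.
\]
Then $(0,N)$ is a subobject of $F$ and $(C,0)$ is a quotient. So $\deg N\leq\mu n$ and $\deg C\geq(\mu-\alpha)(p'-q'+n)$. It follows that
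\[
a'-b'+q'\ell=\deg C-\deg N+n\ell\geq(\mu-\alpha)(p'-q')+n(\ell-\alpha).\qedhere
\]
\end{proof}

Let $\cC$ be the class of non-zero $\alpha$-semistable Higgs bundles $F$ of slope $\mu$ with $e(F)<\ell-\alpha$. By \eqref{eq:meaning}, it contains every $\alpha$-semistable Higgs bundle of type $t$.

\begin{corollary}\label{cor:C}
Let $F\in\cC$ have type $(p',q',a',b')$.
\begin{itemize}
\item[(i)] We have $0\leq e(F)<\ell$, and $\beta'$ is injective as a map of sheaves. Thus $p'\geq q'$ and $p'\geq1$.
\item[(ii)] Every non-zero subobject or quotient of $F$ with $\theta=0$ belongs to $\cC$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from the lemma and $\alpha\geq0$. For (ii), let $F'\subset F$ have $\theta(F')=0$. The defects of $F'$ and $F/F'$ are non-negative by the lemma and add up to $e(F)$, so neither exceeds $e(F)$.
\end{proof}

\subsection{Vanishing of $\HH^2$}

\begin{lemma}\label{lem:H2}
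If $\ell\geq2g-2$, then $\HH^2(E',E)=0$ for all $E,E'\in\cC$.
\end{lemma}

\begin{proof}
The space $\HH^2(E',E)$ is the cokernel of $H^1(\cH^0)\to H^1(\cH^1)$. Put $M=K\otimes L^{-1}$. By Serre duality, the dual of this cokernel consists of the pairs
\[
u\colon V\to W'\otimes M,\quad v\colon W\to V'\otimes M\qquad\text{with}\quad\beta'u=v\gamma,\quad\gamma'v=u\beta.
\]
Suppose that $(u,v)\neq0$, and let $i=\rk u$ and $j=\rk v$. The two relations show that $I=(\im u,\im v)$ is a quotient of $E$, and that $J=(\im v\otimes M^{-1},\im u\otimes M^{-1})$ is a subobject of $E'$. As $\beta'$ is injective, $j\geq i$. Comparing the types of $I$ and $J$, we get
\[
0\geq\theta(J)=\theta(I)+(i+j)(\ell-2g+2)+\alpha(j-i).
\]
All three terms on the right are non-negative. Hence $\deg M=0$ and $\theta(I)=\theta(J)=0$. By Corollary~\ref{cor:C}, both $I$ and $J$ lie in $\cC$. In particular $i\geq j$, so $i=j\geq1$. But then
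\[
e(I)=\deg(\im u)-\deg(\im v)+i\ell,\qquad e(J)=\deg(\im v)-\deg(\im u)+i\ell.
\]
Their sum is at least $2\ell$, although each is less than $\ell$. This is a contradiction.
\end{proof}

\subsection{The sign of $\chi$}

\begin{lemma}\label{lem:chi}
Assume that $g\geq1$. If $F,Q\in\cC$ and $e(F)+e(Q)>0$, then $\chi(F,Q)<0$. In particular $\HH^1(F,Q)\neq0$.
\end{lemma}

\begin{proof}
Let $(p',q',a',b')$ and $(p'',q'',a'',b'')$ be the types of $F$ and $Q$. The numbers $r'=p'-q'$ and $r''=p''-q''$ are non-negative by Corollary~\ref{cor:C}. Riemann--Roch gives
\[
\chi(F,Q)=(1-g)r'r''+r'(a''-b'')-r''(a'-b')-(p'q''+q'p'')\ell.
\]
Substitute $a'-b'=e(F)-q'\ell+(\mu-\alpha)r'$, and likewise for $a''-b''$. The terms in $\mu-\alpha$ cancel, leaving
\begin{equation}\label{eq:chi}
\chi(F,Q)=(1-g)r'r''-r''e(F)+r'e(Q)-2p'q''\ell.
\end{equation}
The first two terms are $\leq0$. If $q''\geq1$, then $r'e(Q)\leq p'\ell<2p'q''\ell$, and we are done. If $q''=0$, then $b''=0$ and $e(Q)=\theta(Q)=0$. Hence $e(F)>0$ and $\chi(F,Q)\leq-p''e(F)<0$.
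\end{proof}

\section{Deforming strictly semistable Higgs bundles}\label{sec:deform}

\begin{proposition}\label{prop:dense}
Assume \eqref{eq:range}, and let $g\geq1$, $\ell\geq2g-2$ and $\alpha>\alpha_m$. Then every $\alpha$-semistable Higgs bundle of type $t$ belongs to a family, over an irreducible variety, whose general member is $\alpha$-stable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:H2} the given Higgs bundle belongs to a complete family $(E_s)_{s\in S}$. Shrinking $S$, we may assume that all members are $\alpha$-semistable. Since stability is open, it is enough to find one $\alpha$-stable member. Suppose that there is none.

Let $Z\to S$ be the relative Quot scheme of exact sequences
\begin{equation}\label{eq:seq}
0\to F\to E_s\to Q\to0\qquad\text{with }F,Q\neq0\text{ and }\theta(Q)=0.
\end{equation}
For each type of $Q$, this is the closed subscheme of the fibre product of the relative Quot schemes of $V_s$ and $W_s$ on which the kernels are preserved by $\beta_s$ and $\gamma_s$. In \eqref{eq:seq} we have $F,Q\in\cC$ by Corollary~\ref{cor:C}. The conditions $\theta(Q)=0$ and $0\leq e(Q)<\ell$ leave finitely many types for $Q$, so $Z$ is of finite type.

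By assumption $Z\to S$ is surjective. Apply generic smoothness \cite[Lemma~III.10.5]{Ha} to a reduced irreducible component of $Z$ which dominates $S$. We obtain a point $z\in Z$, over some $s\in S$, at which $T_zZ\to T_sS$ is surjective. Let \eqref{eq:seq} be the sequence given by $z$, write $E=E_s$, and consider the natural map
\[
\rho\colon\HH^1(E,E)\longrightarrow\HH^1(E,Q)\longrightarrow\HH^1(F,Q).
\]

As the family is complete, every class in $\HH^1(E,E)$ comes from $T_zZ$. In other words, $F$ extends to every first order deformation of $E$. In local frames adapted to the extended subbundles, the deformation is given by a cocycle which preserves $F$, and such a cocycle maps to zero in the $\Hom$-complex of $F$ and $Q$. Hence $\rho=0$.

On the other hand, the cokernels of the two arrows defining $\rho$ embed in $\HH^2(E,F)$ and $\HH^2(Q,Q)$, which vanish by Lemma~\ref{lem:H2}. So $\rho$ is surjective, and $\HH^1(F,Q)=0$. This contradicts Lemma~\ref{lem:chi}, because $e(F)+e(Q)=e(t)>0$ by \eqref{eq:meaning}.
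\end{proof}

\section{Birationality and irreducibility}\label{sec:birational}

\subsection{Proofs of the main results}

\begin{theorem}\label{thm:main}
Let $g\geq1$, $\ell\geq2g-2$, $p\geq q\geq1$ and $\delta>0$, and put $\mathcal I=[0,\alpha_0)\cap(\alpha_m,\infty)$. If $\alpha\in\mathcal I$ and $\alpha'$ is near $\alpha$, then $\M^s_\alpha(t)$ is open and dense in $\M^s_{\alpha'}(t)$ and in $\M_{\alpha'}(t)$. Consequently, all the spaces $\M^s_\alpha(t)$ and $\M_\alpha(t)$ with $\alpha\in\mathcal I$ are birationally equivalent.
\end{theorem}

\begin{proof}
By \eqref{eq:near} and openness of stability, $\M^s_\alpha(t)$ is an open subset of $\M^s_{\alpha'}(t)$, and hence of $\M_{\alpha'}(t)$. Let $E$ be $\alpha'$-semistable of type $t$. It is $\alpha$-semistable by \eqref{eq:near}, so it belongs to a family as in Proposition~\ref{prop:dense}. The $\alpha'$-semistable locus in the base is an irreducible variety which maps to $\M_{\alpha'}(t)$. Its image contains $[E]$, and its general point maps into $\M^s_\alpha(t)$. This proves density. The last assertion follows because only finitely many critical values lie between two points of $\mathcal I$.
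\end{proof}

\begin{proof}[Proof of Theorem A]
The exchange $(V,W,\beta,\gamma)\mapsto(W,V,\gamma,\beta)$ turns $\alpha$-(semi)stability for the type $(p,q,a,b)$ into $(-\alpha)$-(semi)stability for the type $(q,p,b,a)$. It interchanges cases (1) and (2), as well as the two endpoints, so we may assume (1). If $\alpha_c>\alpha_m$, apply Theorem~\ref{thm:main} with $\alpha=\alpha_c$ and $\alpha'=\alpha_c^\pm$. If $\alpha_c<\alpha_m$, then all the spaces are empty by \eqref{eq:meaning}, Lemma~\ref{lem:MW} and \eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Again we may assume (1). Then $\ell=2g-2>0$, so $g\geq2$. At the parameter value $0$, formula \eqref{eq:et} gives $e(t)=\tau+q\ell\geq0$, so $\alpha_m\leq0$. If $\alpha_m=0$, then $p>q$, and $e(t)=0$ says that $(a+b)(p-q)/(p+q)$ equals the integer $a-b+q\ell$. This is impossible, since $\gcd(p+q,a+b)=1$ and $0<p-q<p+q$. Hence $0$ and $\alpha$ both lie in $\mathcal I$, and $\M_\alpha(t)$ is birationally equivalent to $\M_0(t)$. By \cite[Theorem~6.5]{BGG1}, the latter is non-empty, smooth and connected under our hypotheses on $\tau$ and $\gcd(p+q,a+b)$.
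\end{proof}

\subsection{Necessity of the hypotheses}\label{sec:examples}

The following examples play no role in the proofs. Each satisfies (1) and violates exactly one of the other hypotheses of Theorem~A. For chains, the exceptional behaviour of the walls bounding the parameter range is analysed by Heinloth \cite{H}.

We always take $q=1$ and $\ell=b=4$, so that $A=W\otimes L^{-1}$ has degree zero, $\alpha_0=4-a/p$ and $\alpha_m=4-2a/(p-1)$. Put
\[
\nu=\mu_\alpha(t)-\alpha=\frac{a+4-\alpha}{p+1}.
\]
If $\nu$ is an integer, then $\alpha$ is critical. Section~\ref{sec:defect} is valid for all $g$ and $L$, so $\beta\colon A\to V$ is non-zero for semistable objects when $0\leq\alpha<\alpha_0$. By definition, $E$ is $\alpha$-stable if and only if all non-zero subbundles of $\ker\gamma$ have slope $<\nu$ and all non-zero locally free quotients of $V/\beta(A)$ have slope $>\nu$.

\begin{example}[An endpoint]
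Let $g=3$, $L=K$ and $t=(2,1,1,4)$, and take $\alpha_c=\alpha_m=2<\alpha_0=7/2$. Then $\M^s_{\alpha_c^-}(t)$ is empty by \eqref{eq:meaning} and Lemma~\ref{lem:MW}. Now let $\gamma=0$, and let $\beta$ be the inclusion in a non-split extension $0\to A\to V\to C\to0$, where $C$ is a line bundle of degree $1$. Line subbundles of $V$ have degree $\leq0$, so this Higgs bundle is stable for $1/2<\nu<1$, that is, for $2<\alpha<7/2$. Thus $\M^s_{\alpha_c^+}(t)$ is not empty.
\end{example}

\begin{example}[Genus zero]
Let $X=\mathbb P^1$ and $t=(3,1,5,4)$. Then $\alpha_m=-1$ and $\alpha_0=7/3$. Take $\alpha_c=1$, where $\nu=2$. The sheaf $V/\beta(A)$ has rank $2$ and degree $5$, so it has a line bundle quotient of degree $\leq2$. As $\nu>2$ at $\alpha_c^-$, the space $\M^s_{\alpha_c^-}(t)$ is empty.

Now take $V=\cO(1)\oplus\cO(2)^{\oplus2}$ and, in homogeneous coordinates, $\beta=(x,y^2,0)$. Then $V/\beta(A)=\cO(3)\oplus\cO(2)$. Choose $\gamma\colon V\to\cO(8)$ to be injective on $H^0(V(-2))$. Then all subbundles of $\ker\gamma$ have slope $\leq1$, so this Higgs bundle is $\alpha_c^+$-stable.
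\end{example}

\begin{example}[Small degree]
Let $g=9$, and choose $L$ of degree $4$ general, so that $H^0(L^2)=0$. Let $t=(2,1,3,4)$. Then $\alpha_m=-2$ and $\alpha_0=5/2$. Take $\alpha_c=1$, where $\nu=2$. If $\beta$ has zero divisor $D$, of degree $j$, there is an extension of line bundles
\[
0\to A(D)\to V\to C\to0,\qquad\deg C=3-j.
\]
The condition $\deg C>\nu$ means $j=0$ at $\alpha_c^-$, and $j\in\{0,1\}$ at $\alpha_c^+$.

Suppose that $\gamma\neq0$. Since $\gamma\beta\in H^0(L^2)=0$, we have $\ker\gamma=A(D)$, and stability imposes no further condition. Moreover, $\gamma$ identifies $C$ with $A\otimes L^2(-D')$ for an effective divisor $D'$ of degree $5+j$. These objects are classified by $A$, $D$, $D'$ and the extension class in $H^1(L^{-2}(D+D'))$. For each $j\in\{0,1\}$ they form an irreducible locus of dimension
\[
9+j+(5+j)+(11-2j)=25.
\]
So the open set $\{\gamma\neq0\}$ has one irreducible component at $\alpha_c^-$ and two at $\alpha_c^+$, all of dimension $25$.

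The $\alpha_c^-$-stable objects with $\gamma=0$ are the non-split extensions with $j=0$. They are classified by $A$, $C$ and a point of $\mathbb PH^1(A\otimes C^{-1})$, and form an irreducible locus of dimension $9+9+10=28$. Hence $\M^s_{\alpha_c^-}(t)$ has exactly one component of dimension $25$, while $\M^s_{\alpha_c^+}(t)$ has at least two. The two spaces are not birationally equivalent.
\end{example}

\end{document}
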